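\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tp}{\operatorname{ga-tp}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rest}{\restriction}

\begin{document}

\title[Upward Categoricity in Tame AECs]{A Short Proof of Upward
Categoricity Transfer for Tame Abstract Elementary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
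We give a short, elementary proof of the categoricity transfer theorem
of Grossberg and VanDieren, in the following form.

\begin{theorem}\label{main}
Let $\K$ be a $\chi$-tame abstract elementary class with amalgamation
and arbitrarily large models, and let $\lambda\geq\chi+\LS(\K)$.
Categoricity of $\K$ in both $\lambda$ and $\lambda^+$ implies
categoricity in every $\mu\geq\lambda$.
\end{theorem}

The proof uses no splitting, limit models, Vaughtian pairs or frames.
It rests on one property of a model: any two of its proper extensions
realize a common non-algebraic type.
\end{abstract}

\maketitle

\section*{Introduction}

A class of structures is \emph{categorical in $\mu$} when it has exactly
one member of cardinality $\mu$ up to isomorphism. Answering a question
of \L o\'s, Morley \cite{Mo} showed that for a countable first-order
theory, categoricity in one uncountable cardinal gives categoricity in
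all of them. Shelah conjectured that a similar transfer holds, above a
suitable threshold, in every abstract elementary class (AEC). For classes
with amalgamation he proved the downward half, starting from a successor.
Write $H_1:=\beth_{(2^{\LS(\K)})^+}$ and $H_2:=\beth_{(2^{H_1})^+}$.

\begin{fact}[\cite{Sh394}; see also {\cite[Chapter 14]{Ba}}]\label{down}
An AEC with amalgamation and joint embedding which is categorical in a
successor $\lambda^+>H_2$ is categorical in every $\mu$ with
$H_2\leq\mu\leq\lambda^+$.
\end{fact}

Grossberg and VanDieren isolated tameness in \cite{GrVa1}, and in
\cite{GrVa2} used it to prove the upward half. Their main theorem
assumes the hypotheses of Theorem \ref{main} together with joint
embedding and $\lambda>\LS(\K)$, and concludes categoricity in
$\lambda^{++}$. An induction then reaches all larger cardinals. In
\cite{GrVa3} they settled the case $\lambda=\LS(\K)$, and showed that
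categoricity in $\lambda^+$ alone transfers upward when
$\lambda>\LS(\K)$. Lessmann \cite{Le} had obtained a transfer from one
successor when $\LS(\K)=\chi=\aleph_0$. A recent preprint \cite{OA}
announces the eventual form of Shelah's conjecture in ZFC. That statement
concerns cardinals above a threshold, while Theorem \ref{main} applies
already at $\chi+\LS(\K)$.

We know of two approaches to the upward transfer. The first is that of
\cite{GrVa2,GrVa3}, with expositions in \cite{Ba} and \cite{Bo}. It fixes
a minimal type and follows it into larger cardinals. Splitting and limit
models are needed to extend the type. One must then rule out Vaughtian
pairs for it, and show that many realizations of it force saturation. The
second is Vasey's \cite{Vas}. It builds a good frame and develops an
orthogonality calculus to move unidimensionality between cardinals. The
generalization in \cite{MVY} is proved by reduction to \cite{GrVa3}.

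Our proof does not follow any particular type upward. Call a model
\emph{unidimensional} if any two of its proper extensions realize a
common non-algebraic type over it. There are three steps.
\begin{enumerate}
\item Categoricity in $\lambda^+$ yields one unidimensional model of
cardinality $\lambda$: take a maximal model omitting a minimal type. By
categoricity in $\lambda$, all models of that size are unidimensional.
\item By tameness, a failure of unidimensionality reflects down to
cardinality $\lambda$. So all larger models are unidimensional too.
\item If all models of cardinality $\kappa$ are unidimensional, then
every larger model is universal over its submodels of cardinality
$\kappa$. A back-and-forth finishes the proof.
\end{enumerate}
Minimal types occur only in the first step, and we never need to know
that they have non-algebraic extensions. All $\mu>\lambda$ are treated at
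once, and $\lambda=\LS(\K)$ needs no separate argument. Apart from
Fodor's lemma, the only results quoted in the proof are the existence of
a monster model and of Ehrenfeucht--Mostowski models.

Several ingredients are old. Lemma \ref{stable} is Morley's argument, as
adapted in \cite{Sh394}. Minimal types, the tree that produces them, and
the idea of omitting a type along a chain of length $\lambda^+$ are due
to Shelah \cite{Sh394,Sh576}. The construction in Proposition
\ref{universal} is modeled on his proof that saturated models are model
homogeneous and on \cite[Theorem 4.1]{GrVa2}. The closing-off in
Proposition \ref{transfer} resembles the transfer of Vaughtian pairs in
\cite[\S3]{GrVa2}. Our definition is a variant of Shelah's weak
uni-dimensionality for good frames \cite[\S III.2]{Sh09}, which he
relates to categoricity in $\lambda^+$. The plan of transferring such a
property between cardinals is that of \cite{Vas}, where Vasey notes that
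it is unclear how to transfer Shelah's version without a further
hypothesis on the frame. Our contribution is the observation that the
formulation by a common type transfers directly from tameness, and
implies categoricity without any independence relation.

\section{Background}\label{s:background}

The axioms of an AEC and the facts in the next two paragraphs can be
found in \cite[Chapters 4 and 8]{Ba}. We fix an AEC $\K$ with
amalgamation, joint embedding and arbitrarily large models, and a
cardinal $\lambda\geq\LS(\K)$. Members of $\K$ of cardinality less than
$\lambda$ are discarded. Joint embedding costs nothing in Theorem
\ref{main}: by categoricity in $\lambda$, any two remaining members have
isomorphic $\K$-substructures, over which they can be amalgamated.

We work in a monster model $\C$. A \emph{model} is a small
$\K$-substructure of $\C$, and $\K_\mu$ denotes the models of cardinality
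$\mu$. Every small member of $\K$ is isomorphic to a model, and every
isomorphism between models extends to an automorphism of $\C$. Unions of
increasing chains of models are models. For models, $M\subseteq N$
implies $M\prec_{\K}N$. Two elements have the same \emph{Galois-type}
over $M$, written $\tp(a/M)=\tp(b/M)$, if some automorphism in
$\Aut_M(\C)$, the pointwise stabilizer of $M$, sends $a$ to $b$. If
$a\notin M$, then $\tp(a/M)$ is called \emph{non-algebraic}, and it has
no realization in $M$. The class is \emph{Galois-stable in $\lambda$} if
there are at most $\lambda$ types over each member of $\K_\lambda$.

\begin{definition}[\cite{GrVa1}]
$\K$ is \emph{$\lambda$-tame} if two elements with different types over a
model $M$ always have different types over some $M_0\prec_{\K}M$ of
cardinality $\lambda$.
\end{definition}

Types that differ over a model differ over every larger one. So by the
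L\"owenheim--Skolem axiom, a $\chi$-tame class is $\lambda$-tame whenever
$\lambda\geq\chi+\LS(\K)$.

\begin{fact}[Ehrenfeucht--Mostowski models; see
{\cite[Chapter 8]{Ba}}]\label{EM}
There are a language $L'\supseteq L(\K)$ of cardinality at most $\lambda$
and, for each infinite linear order $I$, an $L'$-structure $\EM(I)$
generated by $I$, with the following properties.
\begin{enumerate}
\item The $L(\K)$-reduct of $\EM(I)$ belongs to $\K$.
\item If $I\subseteq J$, then $\EM(I)$ is the substructure of $\EM(J)$
generated by $I$, and the reducts are related by $\prec_{\K}$.
\item Every order isomorphism $I\cong J$ extends to an isomorphism
$\EM(I)\cong\EM(J)$.
\end{enumerate}
\end{fact}

The next lemma is standard. We include its proof for completeness.

\begin{lemma}\label{stable}
Assume that $\K$ is categorical in $\lambda^+$. Then
\begin{enumerate}
\item $\K$ is Galois-stable in $\lambda$, and
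\item each $N\in\K_{\lambda^+}$ realizes all types over each
$M\prec_{\K}N$ of cardinality $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise some $N\in\K_{\lambda^+}$ realizes $\lambda^+$ types over
some $M\prec_{\K}N$ of cardinality $\lambda$. By categoricity we may
identify $N$ with the reduct of $\EM(\lambda^+)$. Fix $\alpha$ with
$\lambda\leq\alpha<\lambda^+$ and $M\subseteq\EM(\alpha)$. Each element
of $N$ has the form $t(\bar s,\bar u)$, where $t$ is an $L'$-term,
$\bar s$ is a finite tuple from $\alpha$, and $\bar u$ is a finite
increasing tuple from $\lambda^+\setminus\alpha$. If $\bar v$ is another
such increasing tuple of the same length, the order isomorphism
$\alpha\cup\bar u\cong\alpha\cup\bar v$ induces an isomorphism of models
which fixes $M$ pointwise and sends $t(\bar s,\bar u)$ to
$t(\bar s,\bar v)$. So the type of $t(\bar s,\bar u)$ over $M$ depends
only on $t$, $\bar s$ and the length of $\bar u$. This allows only
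$\lambda$ types, a contradiction.

(2) By (1), there is a strictly increasing chain
$\langle M_i\mid i<\lambda^+\rangle$ in $\K_\lambda$ in which $M_{i+1}$
realizes all types over $M_i$. Every submodel of the union of cardinality
$\lambda$ lies in some $M_i$, so the union has the stated property. By
categoricity, so does every member of $\K_{\lambda^+}$.
\end{proof}

\section{Minimal Types}\label{s:minimal}

\begin{definition}
A non-algebraic type $p$ over $M\in\K_\lambda$ is \emph{minimal} if, for
every $N\in\K_\lambda$ extending $M$, all realizations of $p$ outside $N$
have the same type over $N$.
\end{definition}

Thus we ask for at most one non-algebraic extension to $N$, where
\cite{GrVa2} asks for exactly one.

\begin{proposition}[Shelah]\label{minimal}
If $\K$ is Galois-stable in $\lambda$, then some member of $\K_\lambda$
carries a minimal type.
\end{proposition}

\begin{proof}
Suppose not. Let $\theta$ be the least cardinal with $2^\theta>\lambda$.
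Then $\theta\leq\lambda$ and $|{}^{<\theta}2|\leq\lambda$. Fix
$M\in\K_\lambda$ and $a\notin M$. For $\eta\in{}^{\leq\theta}2$ we choose
$M_\eta\in\K_\lambda$ and $h_\eta\in\Aut(\C)$ so that:
\begin{enumerate}
\item $a\notin M_\eta$;
\item if $\eta$ is an initial segment of $\nu$, then
$M_\eta\prec_{\K}M_\nu$ and $h_\nu\rest M_\eta=h_\eta\rest M_\eta$;
\item if $\eta\in{}^{<\theta}2$, then $h_{\eta0}(M_{\eta0})$ and
$h_{\eta1}(M_{\eta1})$ are the same model $N_\eta$, and $h_{\eta0}(a)$
and $h_{\eta1}(a)$ have different types over $N_\eta$.
\end{enumerate}

\emph{Carrying out the construction.} Start with $M$ and the identity. If
$\eta$ has limit length, let $M_\eta:=\bigcup_i M_{\eta\rest i}$, and let
$h_\eta$ be an automorphism extending
$\bigcup_i (h_{\eta\rest i}\rest M_{\eta\rest i})$. For the successor
step, $\tp(a/M_\eta)$ is not minimal. So it has realizations $b_0,b_1$
which lie outside some $N\in\K_\lambda$ extending $M_\eta$ and have
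different types over $N$. For $\ell=0,1$, take
$g_\ell\in\Aut_{M_\eta}(\C)$ with $g_\ell(a)=b_\ell$, and put
\[
M_{\eta\ell}:=g_\ell^{-1}(N),\qquad h_{\eta\ell}:=h_\eta\circ g_\ell .
\]
Conditions (1) and (2) are preserved. Condition (3) holds with
$N_\eta=h_\eta(N)$, because $h_{\eta\ell}(a)=h_\eta(b_\ell)$.

\emph{Why this suffices.} Let $N^*\in\K_\lambda$ contain $N_\eta$ for all
$\eta\in{}^{<\theta}2$. If $\nu\in{}^\theta2$ extends $\eta\ell$, then
$h_\nu\circ h_{\eta\ell}^{-1}$ fixes $N_\eta$ pointwise by (2). Hence
$h_\nu(a)$ and $h_{\eta\ell}(a)$ have the same type over $N_\eta$. By
(3), the $2^\theta$ elements $h_\nu(a)$, for $\nu\in{}^\theta2$, have
pairwise different types over $N^*$. This contradicts stability.
\end{proof}

\section{Unidimensional Models}\label{s:unidim}

\begin{definition}
A model $M$ is \emph{unidimensional} if for any two proper extensions
$N_0,N_1$ of $M$ there are $a\in N_0\setminus M$ and
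$b\in N_1\setminus M$ with $\tp(a/M)=\tp(b/M)$.
\end{definition}

This property is preserved by isomorphisms, since they extend to
automorphisms of $\C$. For example, an algebraically closed field is
unidimensional, as all new elements are transcendental over it. A set
partitioned by two infinite predicates is not, as either predicate can be
enlarged alone.

\begin{proposition}[Existence]\label{exist}
If $\K$ is categorical in $\lambda^+$, then some member of $\K_\lambda$
is unidimensional.
\end{proposition}

\begin{proof}
By Lemma \ref{stable}(1) and Proposition \ref{minimal}, there is a
minimal type $p$ over some $M\in\K_\lambda$. We claim that some
$N\in\K_\lambda$ extending $M$ omits $p$, while every proper extension of
$N$ realizes $p$.

If not, each $N\in\K_\lambda$ which extends $M$ and omits $p$ has a
proper extension omitting $p$, and we may shrink this extension to
cardinality $\lambda$. Starting from $M$ and taking unions at limits, we
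obtain a strictly increasing chain of length $\lambda^+$ of such models.
Its union has cardinality $\lambda^+$ and omits $p$, contrary to Lemma
\ref{stable}(2). This proves the claim.

Any two proper extensions of $N$ now contain realizations of $p$. These
lie outside $N$, so by minimality they have the same type over $N$.
\end{proof}

The next proposition is the only place where tameness is used.

\begin{proposition}[Transfer]\label{transfer}
Assume that $\K$ is $\lambda$-tame. If every member of $\K_\lambda$ is
unidimensional, then so is every larger model.
\end{proposition}

\begin{proof}
Suppose that $N_0,N_1$ witness that $M$ is not unidimensional. For each
$a\in N_0\setminus M$ and $b\in N_1\setminus M$, tameness gives
$M_{a,b}\prec_{\K}M$ of cardinality $\lambda$ over which $a$ and $b$ have
different types. Using the L\"owenheim--Skolem axiom, choose increasing
chains of models $M^n\prec_{\K}M$ and $N^n_\ell\prec_{\K}N_\ell$ of
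cardinality $\lambda$, for $n<\omega$ and $\ell=0,1$, so that:
\begin{enumerate}
\item $M^n\subseteq N^n_\ell$ and $N^0_\ell\not\subseteq M$;
\item $M\cap(N^n_0\cup N^n_1)\subseteq M^{n+1}$;
\item $M_{a,b}\subseteq M^{n+1}$ for all $a\in N^n_0\setminus M$ and
$b\in N^n_1\setminus M$.
\end{enumerate}
Each step adds at most $\lambda$ elements. Let
$M^*,N_0^*,N_1^*\in\K_\lambda$ be the three unions. By (1) and (2),
$N_\ell^*$ is a proper extension of $M^*$ and $N_\ell^*\cap M=M^*$.

Let $a\in N_0^*\setminus M^*$ and $b\in N_1^*\setminus M^*$. Then
$a,b\notin M$, so $M_{a,b}\subseteq M^*$ by (3). Hence
$\tp(a/M^*)\neq\tp(b/M^*)$. Thus $M^*$ is a member of $\K_\lambda$ which
is not unidimensional, a contradiction.
\end{proof}

\section{Upward Categoricity Transfer}\label{s:transfer}

Unidimensionality lets us extend an embedding so that it reaches a new
element of any prescribed extension of its range. We cannot choose that
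element, but Fodor's lemma makes this unnecessary.

\begin{proposition}\label{universal}
Let $\kappa\geq\lambda$, and assume that every member of $\K_\kappa$ is
unidimensional. Suppose $M\prec_{\K}M'$ are in $\K_\kappa$ and
$M\prec_{\K}N$ with $\|N\|>\kappa$. Then there is a $\K$-embedding of
$M'$ into $N$ which fixes $M$ pointwise.
\end{proposition}

\begin{proof}
Suppose there is none. For $i<\kappa^+$ we choose increasing continuous
chains of models $M_i,M_i'\in\K_\kappa$ and of $\K$-embeddings
$f_i:M_i\to M_i'$, together with elements $a_i$, so that:
\begin{enumerate}
\item $M_0=M$, $M_0'=M'$ and $f_0=\id_M$;
\item $M_i\prec_{\K}N$;
\item $a_i\in M_i'\setminus f_i(M_i)$ and $a_i\in f_{i+1}(M_{i+1})$.
\end{enumerate}

\emph{Carrying out the construction.} At limits take unions. Suppose that
$f_i$ is given. It is not onto $M_i'$, since otherwise $f_i^{-1}\rest M'$
would embed $M'$ into $N$ over $M$. Extend $f_i$ to $F\in\Aut(\C)$. Then
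$M_i'$ and $F(N)$ are both proper extensions of $f_i(M_i)$, the latter
because $\|N\|>\kappa$. Since $f_i(M_i)$ is unidimensional, there are
$a_i\in M_i'\setminus f_i(M_i)$ and $b\in N\setminus M_i$ such that $a_i$
and $F(b)$ have the same type over $f_i(M_i)$. After composing $F$ with
an automorphism fixing $f_i(M_i)$ pointwise, we may assume $F(b)=a_i$.
Let $M_{i+1}\prec_{\K}N$ have cardinality $\kappa$ and contain
$M_i\cup\{b\}$. Put $f_{i+1}:=F\rest M_{i+1}$, and let
$M_{i+1}'\in\K_\kappa$ contain $M_i'\cup F(M_{i+1})$.

\emph{Why this suffices.} By (3), the elements $a_i$ are pairwise
distinct. For each limit $i<\kappa^+$, continuity gives $j(i)<i$ with
$a_i\in M'_{j(i)}$. By Fodor's lemma, $j(i)$ takes a single value $j$ for
$\kappa^+$ many $i$. So $M_j'$ has $\kappa^+$ elements, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As explained in Section \ref{s:background}, we may assume joint embedding
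and $\lambda$-tameness. By Proposition \ref{exist} and categoricity in
$\lambda$, every member of $\K_\lambda$ is unidimensional. By Proposition
\ref{transfer}, every model is. So Proposition \ref{universal} applies
for all $\kappa\geq\lambda$.

Fix $\mu>\lambda$. There are models of cardinality $\mu$, since $\K$ has
arbitrarily large models. Let $N_0,N_1\in\K_\mu$, and let $P$ be the set
of isomorphisms $f:M_0\cong M_1$ with $M_\ell\prec_{\K}N_\ell$ and
$\lambda\leq\|M_\ell\|<\mu$. By categoricity in $\lambda$, $P$ has a
member of cardinality $\lambda$.

Given $f:M_0\cong M_1$ in $P$ and $c\in N_0$, take $M_0^*\prec_{\K}N_0$
of cardinality $\|M_0\|$ containing $M_0\cup\{c\}$, and extend $f$ to
$F\in\Aut(\C)$. Proposition \ref{universal} gives a $\K$-embedding
$g:F(M_0^*)\to N_1$ fixing $M_1$ pointwise. Then $g\circ(F\rest M_0^*)$
is an extension of $f$ in $P$, of the same cardinality, with $c$ in its
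domain. By symmetry, we can also add any element of $N_1$ to the range.

Enumerate $N_0$ and $N_1$ in order type $\mu$ and go back and forth,
taking unions at limits. At stage $i<\mu$ the map has cardinality at most
$\lambda+|i|<\mu$, so it belongs to $P$. The union of all these maps is
an isomorphism $N_0\cong N_1$.
\end{proof}

As in \cite{GrVa2}, Shelah's downward theorem now gives the categoricity
conjecture from a successor for tame classes. This is our only use of
Fact \ref{down}.

\begin{corollary}
Let $\K$ be a $\chi$-tame AEC with amalgamation and joint embedding. If
$\K$ is categorical in $\lambda^+$ for some $\lambda\geq\chi+H_2$, then
it is categorical in every $\mu\geq H_2$.
\end{corollary}

\begin{proof}
An AEC with a model of cardinality at least $H_1$ has arbitrarily large
models \cite{Ba}. Fact \ref{down} gives categoricity throughout
$[H_2,\lambda^+]$, and in particular in $\lambda$. Now apply Theorem
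\ref{main}.
\end{proof}

\section{Implications and Open Problems}\label{s:implications}

The proof of Theorem \ref{main} uses categoricity in $\lambda^+$ only
through Proposition \ref{exist}. It therefore establishes
$(1)\Rightarrow(2)\Rightarrow(3)$ below, and $(3)\Rightarrow(1)$ is
trivial.

\begin{corollary}
Let $\K$ be a $\lambda$-tame AEC with amalgamation and arbitrarily large
models, categorical in $\lambda\geq\LS(\K)$. The following are
equivalent.
\begin{enumerate}
\item $\K$ is categorical in $\lambda^+$.
\item The model of cardinality $\lambda$ is unidimensional.
\item $\K$ is categorical in every $\mu\geq\lambda$.
\end{enumerate}
\end{corollary}

\begin{remark}
To obtain categoricity in a given $\mu$, we needed tameness only for
types over models of cardinality less than $\mu$. In particular, the step
to $\lambda^{++}$ uses it only over models of cardinality $\lambda^+$.
Some such hypothesis is necessary, by the examples of Hart and Shelah
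\cite{HaSh}.
\end{remark}

We have not reproved the later theorem of \cite{GrVa3} which dispenses
with categoricity in $\lambda$ when $\lambda>\LS(\K)$. Without
categoricity in $\lambda$, Proposition \ref{exist} still provides a
unidimensional model of cardinality $\lambda$, but Proposition
\ref{transfer} asks for more than one.

\begin{question}
Let $\K$ be $\lambda$-tame with amalgamation and arbitrarily large
models, where $\lambda=\LS(\K)>\aleph_0$. If $\K$ is categorical in
$\lambda^+$, must its model of that cardinality be unidimensional?
\end{question}

By the last corollary, applied with $\lambda^+$ in place of $\lambda$, a
positive answer is equivalent to categoricity of such a class in every
$\mu\geq\lambda^+$.

\begin{thebibliography}{GrVa3}

\bibitem[Ba]{Ba} J. T. Baldwin, \emph{Categoricity}, University Lecture
Series 50, American Mathematical Society, 2009.

\bibitem[Bo]{Bo} W. Boney, \emph{Classification theory for tame abstract
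elementary classes}, Math 255 lecture notes.

\bibitem[GrVa1]{GrVa1} R. Grossberg and M. VanDieren, Galois-stability
for tame abstract elementary classes, \emph{J. Math. Log.} 6 (2006),
25--49.

\bibitem[GrVa2]{GrVa2} R. Grossberg and M. VanDieren, Shelah's
categoricity conjecture from a successor for tame abstract elementary
classes, \emph{J. Symbolic Logic} 71 (2006), 553--568;
arXiv:math/0509387.

\bibitem[GrVa3]{GrVa3} R. Grossberg and M. VanDieren, Categoricity from
one successor cardinal in tame abstract elementary classes,
\emph{J. Math. Log.} 6 (2006), 181--201; arXiv:math/0510004.

\bibitem[HaSh]{HaSh} B. Hart and S. Shelah, Categoricity over $P$ for
first order $T$ or categoricity for $\varphi\in L_{\omega_1\omega}$ can
stop at $\aleph_k$ while holding for $\aleph_0,\dots,\aleph_{k-1}$,
\emph{Israel J. Math.} 70 (1990), 219--235.

\bibitem[Le]{Le} O. Lessmann, Upward categoricity from a successor
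cardinal for tame abstract classes with amalgamation,
\emph{J. Symbolic Logic} 70 (2005), 639--660.

\bibitem[MVY]{MVY} M. Mazari-Armida, S. Vasey and W. Yang, On stability
and existence of models in abstract elementary classes,
arXiv:2406.15263.

\bibitem[Mo]{Mo} M. Morley, Categoricity in power, \emph{Trans. Amer.
Math. Soc.} 114 (1965), 514--538.

\bibitem[OA]{OA} OpenAI, Eventual categoricity for abstract elementary
classes, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Sh394]{Sh394} S. Shelah, Categoricity for abstract classes with
amalgamation, \emph{Ann. Pure Appl. Logic} 98 (1999), 261--294.

\bibitem[Sh576]{Sh576} S. Shelah, Categoricity of an abstract elementary
class in two successive cardinals, \emph{Israel J. Math.} 126 (2001),
29--128.

\bibitem[Sh09]{Sh09} S. Shelah, \emph{Classification Theory for Abstract
Elementary Classes}, College Publications, 2009.

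\bibitem[Vas]{Vas} S. Vasey, Downward categoricity from a successor
inside a good frame, \emph{Ann. Pure Appl. Logic} 168 (2017), 651--692;
arXiv:1510.03780.

\end{thebibliography}

\end{document}
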